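\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\up}{{\uparrow}}
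\newcommand{\dn}{{\downarrow}}

\begin{document}

\begin{frontmatter}

\title{Locality of the conserved charges of the Heisenberg chain\\
and the memory of the partial swap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine which of the quasilocal conserved charges
$X_s(\lambda)$ of the spin-$\frac12$ Heisenberg chain are quasilocal in operator
norm. For auxiliary spin $s=\frac12$ and every real $\lambda$, the terms of range
$r$ decay exponentially, with optimal rate $\tanh(\pi|\lambda|/2)$. For $s\ge1$
they do not tend to zero, and no finite linear combination involving such a charge
comes from an absolutely summable interaction. In contrast, all of the charges
decay exponentially in mean square in every Gibbs state of a translation-invariant
finite-range interaction.

We also show that the inversion relation for the transfer matrices holds in
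operator norm exactly when $s=\frac12$. Finally, we prove that every nontrivial
partial swap, in any dimension, is a forgetful memory channel, and we find its
exact rate of forgetting.
\end{abstract}

\begin{keyword}
Heisenberg chain \sep quasilocal charge \sep transfer matrix \sep Gibbs state
\sep partial swap \sep forgetful channel
\MSC[2020] 82B23 \sep 46L60 \sep 81P47
\end{keyword}

\end{frontmatter}

\section{Introduction}

The spin-$\frac12$ Heisenberg chain has been the basic example of an interacting
integrable quantum system since the work of Bethe. Its local conserved charges are
the Taylor coefficients of the logarithmic derivative of a transfer matrix with
auxiliary spin $\frac12$. For a long time they were expected to account for all of
its extensive conservation laws.

Ilievski, Medenjak and Prosen \cite{IMP15} showed that there are more. They
constructed a charge $X_s(\lambda)$ for every auxiliary spin
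$s\in\{\frac12,1,\frac32,\dots\}$ and every $\lambda\in\bR$. The family
$X_{1/2}$ generates the local charges, and the families with $s\ge1$ are linearly
independent of it. These charges and their anisotropic analogues now form the
basis of the generalized Gibbs ensemble \cite{IDW15,PVW17}. We refer to
\cite{IMPZ16} for a survey.

Each $X_s(\lambda)$ is a formal sum of translates of operators $q_r^s(\lambda)$
acting on $r$ consecutive sites. It is called quasilocal because $q_r^s(\lambda)$
decays exponentially in the normalized Hilbert--Schmidt norm, that is, in mean
square at infinite temperature. As Prosen points out \cite{Pro14}, this notion
differs from the one in $C^*$-algebraic statistical mechanics, which uses the
operator norm. Operator-norm decay is the standard hypothesis for constructing
dynamics and equilibrium states \cite{BR97}, and it is assumed in the rigorous
Mazur bound of \cite{IP13}. One can also ask for decay in a given Gibbs state, as
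in \cite{Doy17} and \cite[Section 2.1]{IMPZ16}. To our knowledge, it has remained
open which of the charges $X_s(\lambda)$ have these stronger properties. A
perturbative estimate gives operator-norm decay only for $s=\frac12$ and $\lambda$
near $0$.

We settle both questions. Throughout the paper we write
\[
\theta(\lambda)=\tanh(\pi|\lambda|/2)\qquad(\lambda\in\bR).
\]

\begin{theo}[See Theorem \ref{T:main}]
Let $\lambda\in\bR$.
\begin{enumerate}
\item[(i)] We have $\|q_r^{1/2}(\lambda)\|\le12\,\theta(\lambda)^{r-2}$ and
$\limsup_r\|q_r^{1/2}(\lambda)\|^{1/r}=\theta(\lambda)$.
\item[(ii)] If $s\ge1$, then $\limsup_r\|q_r^s(\lambda)\|>0$.
\end{enumerate}
Moreover, a finite linear combination of the charges and their derivatives in
$\lambda$ is represented by an absolutely summable interaction if and only if it
involves only $s=\frac12$.
\end{theo}

Thus the higher-spin charges lie outside the usual class of interactions. At
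positive temperature, however, they behave as well as they do at infinite
temperature.

\begin{theo}[See Theorem \ref{T:Gibbs}]
Let $\omega$ be the Gibbs state of a translation-invariant finite-range
interaction at any inverse temperature $0\le\beta<\infty$. For every $s$ and every
$\lambda\in\bR$, the sequence $\omega(q_r^s(\lambda)^2)$ decays exponentially.
\end{theo}

For $\beta=0$ this is the quasilocality of \cite{IMP15}. The argument there rests
on a spectral gap, which is established in that paper for $s\le\frac32$. Our proof
covers all $s$.

The construction of the charges is closely tied to the inversion relation. It says
that the normalized transfer matrix $\tau_{s,n}(\lambda)$ on $n$ sites becomes
unitary as $n\to\infty$. In \cite{IMP15} this too is obtained in the
Hilbert--Schmidt norm.

\begin{theo}[See Theorem \ref{T:inv}]
For even $n$ and $\lambda\in\bR$,
\[
\theta(\lambda)^n\le\|\tau_{1/2,n}(\lambda)^*\tau_{1/2,n}(\lambda)-1\|
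\le16\,\theta(\lambda)^n,
\]
whereas $\|\tau_{s,n}(\lambda)^*\tau_{s,n}(\lambda)-1\|\ge1$ for every $s\ge1$.
\end{theo}

The case $s=\frac12$ is also a problem in quantum information. In the quantum
homogenizer of Ziman et al.\ \cite{ZSB02}, a memory collides successively with $n$
systems through the partial swap $\cos\eta+i\sin\eta\,P$, where $P$ is the flip.
For independent, identically prepared qubits, the initial state of the memory is
lost after about $\eta^{-2}$ collisions. Correlations among the incoming systems
can change the outcome \cite{CL21}. Kretschmann and Werner \cite{KW05} call a
memory channel \emph{forgetful} if the initial state is lost uniformly over all
inputs, including entangled ones. They show that this is an open condition, so it
holds near the full swap. We prove it for all nontrivial angles.

\begin{theo}[See Corollary \ref{C:swap}]
For every $d\ge2$ and $0<\eta<\pi$, the partial swap on $\bC^d\otimes\bC^d$ is
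forgetful. Its forgetting error $\varepsilon_n$ after $n$ collisions satisfies
\[
\tfrac18\,\theta(\cot\eta)^{n+1}\le\varepsilon_n\le4\,\theta(\cot\eta)^n.
\]
\end{theo}

In particular, the worst-case memory time at small angles is of order
$e^{\pi/\eta}$.

All of our proofs study how far an observable of the auxiliary space, conjugated
by the monodromy matrix, is from acting on the chain alone. In mean square this is
the question of asymptotic completeness in the sense of K\"ummerer and Maassen
\cite{KM00}. The factor $\tanh^n$ is familiar from the functional-relation method
of Kl\"umper and Pearce \cite{KP92}, where it appears in individual eigenvalues
under assumptions on their zeros. Here it arises from the maximum principle for an
operator-valued function, and no such assumptions are needed.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{S:Pre} fixes notation and expresses the charges through the monodromy
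matrix. Section~\ref{S:swap} proves the upper bound for the partial swap. In
Section~\ref{S:inv}, one Bethe eigenvector provides the lower bounds for all
spins. Section~\ref{S:norm} transfers these estimates to the charges, and
Section~\ref{S:Gibbs} treats Gibbs states.

\section{Preliminaries}\label{S:Pre}

We collect here the definitions and the known results on transfer matrices that we
use. More background can be found in \cite{BR97,IMPZ16}.

\subsection{Charges and interactions}

Let $\A=\bigotimes_{j\in\bZ}M_2$, with shift $\gamma$, tracial state $\tr$, and
norm $\|x\|_2=\tr(x^*x)^{1/2}$. The symbol $\|\cdot\|$ denotes the operator norm,
and $\Tr$ denotes an unnormalized trace. For $\Lambda\subseteq\bZ$, let
$\A_\Lambda$ be the algebra of the sites in $\Lambda$, and let $E_\Lambda$ be the
normalized partial trace over these sites. The Pauli matrices at site $j$ are
$\sigma_j^1,\sigma_j^2,\sigma_j^3$, and $\sigma_j^0=1$. Their finite products over
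distinct sites, the \emph{Pauli strings}, are orthonormal for $\tr$.

\begin{defn}
A \emph{formal charge} is a sum $X=\sum_{j\in\bZ}\sum_{r\ge2}\gamma^j(q_r)$, where
$q_r=q_r(X)\in\A_{[1,r]}$ and $E_1q_r=E_rq_r=0$.

An \emph{absolutely summable interaction} is a translation-covariant family
$\Phi(\Lambda)\in\A_\Lambda$, indexed by finite sets, with
$\sum_{\Lambda\ni1}\|\Phi(\Lambda)\|<\infty$. It \emph{represents} $X$ if every
Pauli string other than $1$ has the same coefficient in
$\sum_\Lambda\Phi(\Lambda)$ as in $X$.
\end{defn}

This definition allows arbitrary regroupings of the terms of $X$.

\begin{lem}\label{L:int}
If $\sum_r r\|q_r\|<\infty$, then $X$ is represented by an absolutely summable
interaction. If $X$ is so represented, then $\|q_r\|\to0$.
\end{lem}

\begin{proof}
For the first statement, put $\Phi([j+1,j+r])=\gamma^j(q_r)$, and put $\Phi=0$ on
all other sets. If $\Phi$ represents $X$, then comparing coefficients gives
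\[
q_r=\sum_{\Lambda\ni1,r}(\id-E_1)(\id-E_r)E_{\bZ\setminus[1,r]}\Phi(\Lambda).
\]
Hence $\|q_r\|\le4\sum_{\Lambda\ni1,r}\|\Phi(\Lambda)\|$, which tends to $0$.
\end{proof}

\subsection{Transfer matrices}

Fix $s\in\{\frac12,1,\dots\}$ and put $\kappa=s+\frac12$. The auxiliary space
$\bC^{2s+1}$ is labelled by $a$. Its matrix algebra $\M_s$ is generated by the
spin operators $S^1,S^2,S^3$. We write $S^\pm=S^1\pm iS^2$, denote the traceless
matrices by $\M_s^0$, and let $E_a$ be the normalized partial trace over $a$.

The operator $K_j=\sum_{\alpha=1}^3S^\alpha\sigma_j^\alpha$ has eigenvalues $s$
and $-s-1$. Therefore
\[
U_j(\lambda)=\frac{\lambda+\frac i2+iK_j}{\lambda+i\kappa}
\]
has eigenvalues $1$ and $(\lambda-i\kappa)/(\lambda+i\kappa)$, and it is unitary
for real $\lambda$. On $n$ sites, the transfer matrix and its normalized version
are
\[
T_s(u)=\Tr_a\big[(u+iK_n)\cdots(u+iK_1)\big],\qquad
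\tau_{s,n}(\lambda)=\Tr_a\big[U_n(\lambda)\cdots U_1(\lambda)\big].
\]
They commute with the periodic Heisenberg Hamiltonian. Up to conventions for signs
and orientation, the charge of \cite{IMP15} on $n$ sites is the traceless part of
$i\,\tau_{s,n}(\lambda)^*\tau_{s,n}'(\lambda)$. The formal charge $X_s(\lambda)$
is obtained by letting $n\to\infty$ in each Pauli coefficient. We write
$q_r^s(\lambda)=q_r(X_s(\lambda))$.

Two known facts will be needed in Section~\ref{S:inv}. The first is the fusion
relation \cite{KRS81,KR87}. The second is part of the description of the spectrum
by Mukhin, Tarasov and Varchenko \cite{MTV09}, after an affine change of variable.

\begin{theo}\label{T:known}
\begin{enumerate}
\item[(i)] With $T_0(u)=u^n$, one has
\[
T_{1/2}(u+i\kappa)T_s(u)=(u+is)^nT_{s+1/2}(u+\tfrac i2)
+(u+is+i)^nT_{s-1/2}(u-\tfrac i2).
\]
\item[(ii)] Let $Q,\widetilde Q$ be polynomials of degrees $m\le n/2$ and $n-m+1$,
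and put $[x,y]=-i\big(\widetilde Q(x)Q(y)-\widetilde Q(y)Q(x)\big)$. If
$[u+\frac i2,u-\frac i2]=u^n$, then there is a unit vector $\xi$ such that
$T_{1/2}(u)\xi=[u+i,u-i]\,\xi$ for all $u$.
\end{enumerate}
\end{theo}

\subsection{Conjugation by the monodromy matrix}

For an interval $I=[k,l]$ and $\lambda\ne\pm i\kappa$, define maps on
$\M_s\otimes\A$ by
\[
\pi_I(x)=U_k^{-1}\cdots U_l^{-1}\,x\,U_l\cdots U_k,\qquad R_I=(\id-E_a)\pi_I.
\]
Put $\pi_n=\pi_{[1,n]}$, $R_n=R_{[1,n]}$, and $\Delta_n=(\id-E_1)E_a\pi_n$. We add
superscripts $s,\lambda$ when needed. The notation $\|R_n\|$ refers to the
restriction of $R_n$ to $\M_s$. For real $\lambda$, each $\pi_I$ is a
$*$-automorphism.

The map $\pi_k$ fixes $\A_{[k+1,\infty)}$, so $R_k$ and $\Delta_k$ vanish on this
algebra. Consequently, on $\M_s$ and for $k,n\ge1$,
\begin{equation}\label{E:comp}
R_{k+n}=R_k\circ R_{[k+1,k+n]},\qquad
\Delta_{k+n}=\Delta_k\circ R_{[k+1,k+n]}.
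\end{equation}
Tracing over both $a$ and $1$ removes the conjugation by $U_1$. Thus
$E_1E_a\pi_n(x)=\gamma(E_a\pi_{n-1}(x))$ for $x\in\M_s$, and
\begin{equation}\label{E:tele}
E_a\pi_n(x)=\sum_{k=1}^n\gamma^{n-k}(\Delta_k(x))\qquad(x\in\M_s^0).
\end{equation}

\begin{lem}\label{L:basic}
Let $\lambda\in\bR$. There is a constant $C_s$, depending only on $s$, such that
\[
\|R_n\|\le C_s\max_\alpha\|R_n(S^\alpha)\|.
\]
Moreover, $\|\tau_{s,n}(\lambda)^*\tau_{s,n}(\lambda)-1\|\le(2s+1)^2\|R_n\|$.
\end{lem}

\begin{proof}
Apply $\id-E_a$ to the identity
\[
\pi_n(xy)-E_a\pi_n(x)\,E_a\pi_n(y)=R_n(x)\pi_n(y)+E_a\pi_n(x)\,R_n(y).
\]
This gives $\|R_n(xy)\|\le2\|R_n(x)\|\|y\|+2\|x\|\|R_n(y)\|$. The first claim
follows because $\M_s$ has a basis of monomials in the $S^\alpha$.

Let $e_{kl}$ be matrix units of $\M_s$. For $A,B\in\M_s\otimes\A$ we have
\begin{equation}\label{E:traces}
\Tr_a(A)\Tr_a(B)=\sum_{k,l}(Ae_{kl}B)_{kl}.
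\end{equation}
Hence
$\tau_{s,n}^*\tau_{s,n}=\sum_{k,l}\pi_n(e_{kl})_{kl}=1+\sum_{k,l}R_n(e_{kl})_{kl}$,
which proves the second claim.
\end{proof}

The next statement is the matrix product formula of \cite{IMP15} in our notation.
We include its derivation to fix the normalization.

\begin{prop}\label{P:density}
For $\lambda\in\bR$, the limits defining $X_s(\lambda)$ exist, there is no
one-site term, and
\begin{equation}\label{E:density}
q_r^s(\lambda)=\frac1{\lambda^2+\kappa^2}
\sum_{\alpha=1}^3\Delta_{r-1}(S^\alpha)\,\sigma_r^\alpha\qquad(r\ge2).
\end{equation}
In particular, $q_r^s(\lambda)$ is self-adjoint.
\end{prop}

\begin{proof}
Write $U_j(\lambda)^*xU_j(\mu)=\sum_{\alpha=0}^3\cL_\alpha(x)\sigma_j^\alpha$ for
$x\in\M_s$. By \eqref{E:traces}, the coefficient of
$\sigma_1^{\alpha_1}\cdots\sigma_r^{\alpha_r}$ in
$\tau_{s,n}(\lambda)^*\tau_{s,n}(\mu)$ is the trace of the linear map
$\cL_{\alpha_1}\cdots\cL_{\alpha_r}\cL_0^{n-r}$. We take $\alpha_r\ne0$ and
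differentiate in $\mu$ at $\mu=\lambda$.

At this point
\[
\cL_0(x)=\frac{(\lambda^2+\frac14)x+\sum_\alpha S^\alpha xS^\alpha}
{\lambda^2+\kappa^2}.
\]
On the spin-$J$ component of $\M_s$, where $0\le J\le2s$, this is multiplication
by $1-J(J+1)/(2\lambda^2+2\kappa^2)$. For $J\ge1$ this number lies in $(-1,1)$, so
$\cL_0^p\to E_a$ exponentially fast. We also have $\cL_{\alpha_r}(1)=0$ and
\[
iU_j(\lambda)^*U_j'(\lambda)=\frac{K_j-s}{\lambda^2+\kappa^2}.
\]
Thus $\cL_0'(1)$ is a scalar, and
$i\cL_{\alpha_r}'(1)=S^{\alpha_r}/(\lambda^2+\kappa^2)$.

It follows that $\cL_{\alpha_r}\cL_0^{p}$ is exponentially small in $p$, and that
$\cL_{\alpha_r}\cL_0^p\cL_0'\cL_0^{p'}$ is exponentially small in $p+p'$. So only
the term in which $\cL_{\alpha_r}$ is differentiated survives as $n\to\infty$.
After multiplication by $i$, its limit is
\[
(\lambda^2+\kappa^2)^{-1}E_a\cL_{\alpha_1}\cdots\cL_{\alpha_{r-1}}(S^{\alpha_r}).
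\]
This vanishes for $r=1$. For $r\ge2$, summing over the strings with
$\alpha_1,\alpha_r\ne0$ gives \eqref{E:density}.
\end{proof}

\section{An upper bound for the partial swap}\label{S:swap}

In this section, the auxiliary space and all sites are copies of $\bC^d$, and
\[
U_j(\lambda)=\frac{\lambda+iP_{aj}}{\lambda+i},
\]
where $P_{aj}$ is the flip. For $d=2$ this is the case $s=\frac12$ above. The maps
$\pi_n$ and $R_n$ are defined as before.

Our aim is to bound $R_n$ for real $\lambda$. We first find a seminorm that is
exactly preserved on the line $\im\lambda=\frac12$. Introduce one more copy of
$\bC^d$, labelled $b$, and let $p_\pm=\frac12(1\pm P_{ab})$. For an operator $X$
acting trivially on $b$, put
\[
D(X)=p_-Xp_+.
\]
We have $E_b(P_{ab}X)=E_b(XP_{ab})=X/d$ and $E_b(P_{ab}XP_{ab})=E_aX$. Therefore
\begin{equation}\label{E:D}
X-E_aX=4E_bD(X).
\end{equation}

The factorization in the following proof is an instance of the fusion procedure of
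\cite{KRS81}.

\begin{lem}\label{L:iso}
Suppose that $X$ acts trivially on $b$ and on the site $j$. If
$\im\lambda=\frac12$, then
\[
\|D(U_j(\lambda)^{-1}XU_j(\lambda))\|=\|D(X)\|.
\]
\end{lem}

\begin{proof}
Write $D=D(X)$ and $N=P_{aj}+P_{bj}$. We have
\[
U_j^{-1}XU_j=\frac{\lambda^2X+i\lambda(XP_{aj}-P_{aj}X)+P_{aj}XP_{aj}}
{\lambda^2+1}.
\]
The operator $P_{aj}XP_{aj}$ acts trivially on $a$ and $b$, so its image under
$D(\cdot)$ is zero. Also $X$ commutes with $P_{bj}$, and $N$ commutes with
$p_\pm$. Hence
\begin{equation}\label{E:step}
D(U_j^{-1}XU_j)=\frac{\lambda}{\lambda^2+1}\big(\lambda D+i(DN-ND)\big).
\end{equation}

Let $\Pi_+$ and $\Pi_-$ be the projections onto the symmetric and antisymmetric
tensors in the three factors $a,b,j$. Expanding them as sums over permutations
gives
\[
(1+N)p_+=3\Pi_+,\qquad(1-N)p_-=3\Pi_-.
\]
Thus $DN=3D\Pi_+-D$ and $ND=D-3\Pi_-D$. Furthermore,
\[
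\Pi_-D\Pi_+=\Pi_-X\Pi_+=\Pi_-P_{bj}XP_{bj}\Pi_+=-\Pi_-X\Pi_+,
\]
so $\Pi_-D\Pi_+=0$. The bracket in \eqref{E:step} equals
$(\lambda-2i)D+3i(\Pi_-D+D\Pi_+)$, and we obtain
\[
D(U_j^{-1}XU_j)=\frac{\lambda}{(\lambda^2+1)(\lambda-2i)}\,
(\lambda-2i+3i\Pi_-)\,D\,(\lambda-2i+3i\Pi_+).
\]

On the line $\im\lambda=\frac12$ we have $|\lambda-2i|=|\lambda+i|$. So each
operator $\lambda-2i+3i\Pi_\pm$ is $|\lambda+i|$ times a unitary. Since also
$|\lambda|=|\lambda-i|$, the product of all the scalar factors has modulus $1$.
\end{proof}

\begin{theo}\label{T:upper}
For every $d\ge2$, $n\ge1$ and $|\im\lambda|\le\frac12$, the restriction of
$R_n^\lambda$ to $M_d$ satisfies
\[
\|R_n^\lambda\|_{\mathrm{cb}}\le4\,|\tanh(\pi\lambda/2)|^n.
\]
\end{theo}

\begin{proof}
Let $X$ be a contraction on the tensor product of the auxiliary space with a
finite-dimensional reference space. Suppose that $\im\lambda=\frac12$. Applying
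Lemma~\ref{L:iso} for $j=n,\dots,1$ and using \eqref{E:D}, we get
\[
\|R_n^\lambda(X)\|\le4\|D(\pi_n^\lambda(X))\|=4\|D(X)\|\le4.
\]
Since $U_j(\lambda)^*=U_j(\bar\lambda)^{-1}$, we have
$R_n^\lambda(X)^*=R_n^{\bar\lambda}(X^*)$. So the same bound holds for
$\im\lambda=-\frac12$.

The function $\lambda\mapsto R_n^\lambda(X)$ is rational, is bounded at infinity,
and has poles at most at $\pm i$. Since $U_j(0)=P_{aj}$, the map $R_1^\lambda$
vanishes on $M_d$ at $\lambda=0$. By \eqref{E:comp}, $R_n^\lambda(X)$ has a zero
of order at least $n$ there.

In the closed strip, $\tanh(\pi\lambda/2)$ has only one zero, which is simple and
lies at the origin. Its modulus is $1$ on the boundary and tends to $1$ at
infinity. Hence $R_n^\lambda(X)/\tanh(\pi\lambda/2)^n$ is bounded and holomorphic
in the strip, with norm at most $4$ on the boundary. The maximum principle
finishes the proof.
\end{proof}

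\section{The inversion relation}\label{S:inv}

We return to the spin-$\frac12$ chain with arbitrary auxiliary spin. Our lower
bounds come from the real solution of the Bethe equations associated with the
antiferromagnetic ground state \cite{Gri64}. We construct this solution directly
and do not need to know that it minimizes the energy. The use of a second
polynomial $\widetilde Q$ follows Pronko and Stroganov \cite{PS99}.

\subsection{A solution with positive residues}

Let $n=2m$ be even.

\begin{lem}\label{L:roots}
There are real numbers $u_1<\dots<u_m$ and $w_1,\dots,w_m>0$ with the following
property. If
\[
Q(u)=\prod_{j=1}^m(u-u_j),\qquad
g_b(u)=1-\sum_{j=1}^m\frac{w_j}{(u-u_j)^2+b^2}\quad(b>0),
\]
then
\begin{equation}\label{E:g}
u^n=Q(u+\tfrac i2)\,Q(u-\tfrac i2)\,g_{1/2}(u).
\end{equation}
\end{lem}

\begin{proof}
Consider the equations
\begin{equation}\label{E:Bethe}
\arctan(2u_j)=\frac1n\Big(\pi\big(j-\tfrac{m+1}2\big)
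+\sum_{k=1}^m\arctan(u_j-u_k)\Big).
\end{equation}
Denote the right side by $h_j$. Then $|h_j|\le\pi(m-1)/n<\pi/2$, and $h_j$ is
strictly increasing in $j$ whenever $u_1\le\dots\le u_m$. Put
$L=\frac12\tan(\pi(m-1)/n)$. The map $(u_j)\mapsto(\frac12\tan h_j)$ sends the
compact convex set $\{-L\le u_1\le\dots\le u_m\le L\}$ into itself. Brouwer's
theorem gives a solution of \eqref{E:Bethe}, and this solution is strictly
increasing.

The rational function $u^n/(Q(u+\frac i2)Q(u-\frac i2))$ tends to $1$ at infinity
and has simple poles at $u_j\pm\frac i2$. Its residue at $u_j+\frac i2$ is
\[
\frac{(u_j+\frac i2)^n}{Q(u_j+i)\,Q'(u_j)}.
\]
For real $x$ and $c>0$, the phase of $x+ic$ is $ie^{-i\arctan(x/c)}$. By
\eqref{E:Bethe}, the phase of $(u_j+\frac i2)^n/Q(u_j+i)$ is
\[
i^{m}e^{-i\pi(j-(m+1)/2)}=i(-1)^{m-j}.
\]
The sign of $Q'(u_j)$ is $(-1)^{m-j}$. So the residue is $iw_j$ with $w_j>0$, and
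the residue at $u_j-\frac i2$ is $-iw_j$. The partial fraction expansion is now
\eqref{E:g}.
\end{proof}

\begin{lem}\label{L:Poisson}
Let $b\ge\frac12$ and $x,y\in\bR$ with $|y|\le b-\frac12$. Then
\[
\re g_b(x+iy)\ge1-\frac1{2b},\qquad
\big|g_{1/2}\big(x\pm i(b+\tfrac12)\big)\big|\le1+\frac1{2b}.
\]
\end{lem}

\begin{proof}
Let $\mathsf p_c(x)=c/(\pi(x^2+c^2))$ be the Poisson kernel. Since $n$ is even,
\eqref{E:g} shows that $g_{1/2}\ge0$ on $\bR$. This says that
\[
2\pi\sum_jw_j\,\mathsf p_c(x-u_j)\le1\qquad(x\in\bR)
\]
for $c=\frac12$. Convolving with $\mathsf p_{c-1/2}$ gives the same inequality for
all $c>\frac12$. The first claim now follows from
\[
\re\frac1{(x+iy)^2+b^2}
=\frac{\pi}{2b}\big(\mathsf p_{b-y}(x)+\mathsf p_{b+y}(x)\big).
\]
For the second, note that
\[
\big|(x\pm i(b+\tfrac12))^2+\tfrac14\big|=|x+ib|\,|x+i(b+1)|\ge x^2+b^2.
\]
So the modulus in question is at most $2-g_b(x)$, and the first claim applies.
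\end{proof}

\subsection{The lower bounds}

\begin{theo}\label{T:inv}
Let $n$ be even and $\lambda\in\bR$.
\begin{enumerate}
\item[(i)] If $s\ge1$, then
$\|\tau_{s,n}(\lambda)^*\tau_{s,n}(\lambda)-1\|\ge1$ and
$\|R_n^{s,\lambda}\|\ge(2s+1)^{-2}$.
\item[(ii)] We have $\|R_n^{1/2,\lambda}\|\ge\frac14\theta(\lambda)^n$ and
\[
\theta(\lambda)^n\le\|\tau_{1/2,n}(\lambda)^*\tau_{1/2,n}(\lambda)-1\|
\le16\,\theta(\lambda)^n.
\]
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma~\ref{L:basic} and Theorem~\ref{T:upper}, it is enough to prove the lower
bounds for $\|\tau_{s,n}^*\tau_{s,n}-1\|$.

With the notation of Lemma~\ref{L:roots}, let
\[
\widetilde Q(u)=Q(u)\Big(u+\sum_j\frac{w_j}{u-u_j}\Big).
\]
This is a polynomial of degree $m+1$. Using the bracket of
Theorem~\ref{T:known}, define real polynomials
\[
t_s(u)=[u+i\kappa,u-i\kappa]=2\kappa\,Q(u+i\kappa)Q(u-i\kappa)\,g_\kappa(u)
\qquad(s=0,\tfrac12,1,\dots).
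\]
By \eqref{E:g} we have $t_0(u)=u^n$. So there is a unit vector $\xi$ with
$T_{1/2}(u)\xi=t_{1/2}(u)\xi$.

The bracket satisfies the Pl\"ucker identity
\[
[x_1,x_3][x_2,x_4]=[x_1,x_2][x_3,x_4]+[x_1,x_4][x_2,x_3].
\]
Taking the four points $u+i(\kappa+1)$, $u+i\kappa$, $u+i(\kappa-1)$, $u-i\kappa$
shows that the $t_s$ obey the recursion of Theorem~\ref{T:known}(i). Hence
$T_s(u)\xi=t_s(u)\xi$ for all $s$. Taking the points $u+i(s+1)$, $u+is$, $u-is$,
$u-i(s+1)$ gives
\[
t_s(u+\tfrac i2)\,t_s(u-\tfrac i2)=(u^2+\kappa^2)^n+t_{s-1/2}(u)\,t_{s+1/2}(u).
\]
Since $\tau_{s,n}(\lambda)=(\lambda+i\kappa)^{-n}T_s(\lambda+\frac i2)$, we
conclude that $\|\tau_{s,n}(\lambda)\xi\|^2-1=y_s(\lambda)$, where
\begin{equation}\label{E:y}
y_s(u)=\frac{t_{s-1/2}(u)\,t_{s+1/2}(u)}{(u^2+\kappa^2)^n}
=\frac{2s\,g_s(u)\cdot(2s+2)\,g_{s+1}(u)}
{g_{1/2}(u+i\kappa)\,g_{1/2}(u-i\kappa)}.
\end{equation}
The second equality uses \eqref{E:g} at $u\pm i\kappa$. It remains to bound
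$|y_s(\lambda)|$ from below.

(i) For $s\ge1$, Lemma~\ref{L:Poisson} gives
\[
y_s(\lambda)\ge\frac{(2s-1)(2s+1)}{(1+\frac1{2s})^2}\ge\frac43.
\]

(ii) By Lemma~\ref{L:Poisson}, $|3g_{3/2}(u)|\ge2$ in the strip
$|\im u|\le\frac12$. Hence $t_1$ has no zeros in this strip. Since
$y_{1/2}(u)=u^nt_1(u)/(u^2+1)^n$ tends to $3$ at infinity, the function
\[
f(u)=\frac{\tanh(\pi u/2)^n}{y_{1/2}(u)}
\]
is bounded and holomorphic there.

If $u=x+\frac i2$, then $u-i=\bar u$. Away from finitely many poles, the factors
$g_{1/2}(u)$ and $g_{1/2}(u-i)$ in \eqref{E:y} therefore have the same modulus. By
Lemma~\ref{L:Poisson} and continuity,
\[
|y_{1/2}(u)|=\frac{|3g_{3/2}(u)|}{|g_{1/2}(x+\frac{3i}2)|}\ge\frac43.
\]
Complex conjugation gives the same bound on the lower boundary. The maximum
principle yields $|f|\le1$, and so $|y_{1/2}(\lambda)|\ge\theta(\lambda)^n$.
\end{proof}

We can now complete the analysis of the partial swap. For $0<\eta<\pi$ we have
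$\cos\eta+i\sin\eta\,P_{aj}=e^{i\eta}U_j(\cot\eta)$. Thus $\pi_n$, with
$\lambda=\cot\eta$, describes the memory after $n$ collisions in the Heisenberg
picture. Put
\[
\varepsilon_n=\inf_\Psi\|\pi_n|_{M_d}-1\otimes\Psi\|_{\mathrm{cb}},
\]
where $\Psi\colon M_d\to M_d^{\otimes n}$ runs over the unital completely positive
maps. The channel is forgetful in the sense of \cite{KW05} if
$\varepsilon_n\to0$.

\begin{cor}\label{C:swap}
For all $d\ge2$, $n\ge1$ and $0<\eta<\pi$,
\[
\tfrac18\,\theta(\cot\eta)^{n+1}\le\varepsilon_n\le4\,\theta(\cot\eta)^n.
\]
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{T:upper} with $\Psi=E_a\pi_n$.

For the lower bound, let $\delta_n(d)$ be the supremum of
$\dist(\pi_n(x),1\otimes M_d^{\otimes n})$ over contractions $x\in M_d$. Then
$\varepsilon_n\ge\delta_n(d)$. Compressing every tensor factor to a fixed copy of
$\bC^2$ shows that $\delta_n(d)\ge\delta_n(2)$. Since $\pi_1$ is isometric and
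fixes $\A_{[2,n+1]}$, we have $\delta_n(2)\ge\delta_{n+1}(2)$. Finally,
$\delta_k(2)\ge\frac12\|R_k^{1/2,\lambda}\|$. Now apply Theorem~\ref{T:inv}(ii) to
the even integer $k\in\{n,n+1\}$.
\end{proof}

\section{Locality in operator norm}\label{S:norm}

The terms $q_r^s(\lambda)$ involve only partial traces of $\pi_n$, and charges
with different parameters might cancel in a linear combination. In this section we
show that $R_n$ can nevertheless be recovered from a bounded number of consecutive
terms. In the language of linear systems, this is an observability argument.

\subsection{Recovering the auxiliary space}

Let $\cD$ be the linear span of the functionals $f\mapsto f^{(k)}(\lambda)$ on
smooth functions, where $\lambda\in\bR$ and $k\ge0$. We apply these functionals to
vector-valued functions as well. The space $\cD$ is a module over the smooth
functions, with $(f\varphi)(g)=\varphi(fg)$. A finite linear combination of the
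charges and their derivatives has the form
\begin{equation}\label{E:X}
X=\sum_s\varphi_s(X_s),\qquad q_r(X)=\sum_s\varphi_s(q_r^s),
\end{equation}
where $\varphi_s\in\cD$ and only finitely many $\varphi_s$ are nonzero. We say
that $(s,\lambda)$ \emph{occurs} in $X$ if $\lambda$ lies in the support of
$\varphi_s$.

Let $\cV=\bigoplus_s\cD\otimes\M_s^0$. Define linear maps
$O_k\colon\cV\to\A_{[1,k]}$ by
\[
O_k(\varphi\otimes x)=\varphi\big(\lambda\mapsto\Delta_k^{s,\lambda}(x)\big)
\qquad(x\in\M_s^0).
\]

\begin{lem}\label{L:obs}
We have $\bigcap_{k\ge1}\ker O_k=\{0\}$.
\end{lem}

\begin{proof}
Each $U_j$ commutes with the diagonal action of $SU(2)$, so the common kernel is
$SU(2)$-invariant. The space $\M_s^0$ contains each spin $J=1,\dots,2s$ once, with
highest weight vector $(S^+)^J$. If the common kernel is nonzero, it therefore
contains a nonzero vector $\sum_{s\ge J/2}\varphi_s\otimes(S^+)^J$ for some
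$J\ge1$. By \eqref{E:tele},
\begin{equation}\label{E:vanish}
\sum_s\varphi_s\big(E_a\pi_n^{s,\lambda}((S^+)^J)\big)=0\qquad(n\ge1).
\end{equation}

We evaluate suitable matrix coefficients of this identity. For $y\in M_2$, let
$\Gamma_y(\rho)=\Tr_j\big(U_j(\rho\otimes y)U_j^{-1}\big)$ for $\rho\in\M_s$. With
$\rho_0=(2s+1)^{-1}1$, we have
\[
\Tr\big(E_a\pi_n(x)\,(y_1\otimes\dots\otimes y_n)\big)
=\Tr\big(x\,\Gamma_{y_n}\cdots\Gamma_{y_1}(\rho_0)\big).
\]
Let $e=|\up\rangle\langle\up|$, $e'=|\dn\rangle\langle\up|$, and
$z=\lambda+i\kappa$. Denote the eigenvectors of $S^3$ by $|\mu\rangle$, where
$-s\le\mu\le s$. The vector $|s,\up\rangle$ is fixed by $U_j$, and direct
computation gives
\begin{align*}
\Gamma_{e'}(|\mu\rangle\langle s|)&=\frac iz\,S^-|\mu\rangle\langle s|,\\
\Gamma_e(|\mu\rangle\langle s|)
&=\Big(1-\frac{i(s-\mu)}z\Big)|\mu\rangle\langle s|,\\
\Gamma_e(|\mu\rangle\langle\mu|)
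&=c_\mu|\mu\rangle\langle\mu|+(1-c_\mu)|\mu+1\rangle\langle\mu+1|.
\end{align*}
Here $c_\mu=(\lambda^2+(\mu+\frac12)^2)/(\lambda^2+\kappa^2)$. We have $c_s=1$,
while $|c_\mu|<1$ for $\mu<s$ in a complex neighbourhood of $\bR$. Hence
$\Gamma_e^p(\rho_0)\to|s\rangle\langle s|$ locally uniformly in this
neighbourhood, and so the derivatives in $\lambda$ converge too.

Pair \eqref{E:vanish} with
$e^{\otimes p}\otimes(e')^{\otimes J}\otimes e^{\otimes k}$ and let $p\to\infty$.
Writing $z_s=\lambda+i(s+\frac12)$, we obtain
\[
\sum_s\big\|(S^-)^J|s\rangle\big\|^2\,
\varphi_s\Big(z_s^{-J}\big(1-iJ/z_s\big)^k\Big)=0\qquad(k\ge0).
\]
The constants in front are nonzero because $J\le2s$. By linearity,
$(1-iJ/z_s)^k$ may be replaced by $f(1/z_s)$ for any polynomial $f$.

The points $1/z_s$ are distinct for distinct pairs $(s,\lambda)$ with $\lambda$
real, and $\lambda\mapsto1/z_s$ has nonzero derivative. By Hermite interpolation,
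we can thus prescribe any finite number of derivatives of the functions
$z_s^{-J}f(1/z_s)$ on the supports of the $\varphi_s$. This forces every
$\varphi_s$ to vanish, a contradiction.
\end{proof}

\begin{prop}\label{P:recover}
Suppose that $(s,\lambda)$ occurs in the charge $X$ of \eqref{E:X}. Then there are
$C$ and $k_0$ such that
\[
\|R_n^{s,\lambda}\|\le C\max_{1\le k\le k_0}\|q_{n+k+1}(X)\|\qquad(n\ge1).
\]
\end{prop}

\begin{proof}
Let $\cD_0\subseteq\cD$ consist of the functionals of order at most $K$ supported
in a finite set $F$. Choose $K$, $F$ and $s_0$ so that $\cD_0$ contains all the
$\varphi_t$ and $\varphi_t=0$ for $t>s_0$. Then $\cD_0$ is a finite-dimensional
submodule of $\cD$.

By Lemma~\ref{L:obs}, there is $k_0$ such that $(O_1,\dots,O_{k_0})$ is injective
on the finite-dimensional space $\cV_0=\bigoplus_{t\le s_0}\cD_0\otimes\M_t^0$.
Fix a basis of $\cV_0$. Each coordinate functional has the form
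$\sum_k\ell_k\circ O_k$, where $\ell_k$ is a linear functional on $\A_{[1,k]}$.
Bounded functionals are completely bounded. So there is $C'$ with the following
property: for every $C^*$-algebra $B$ and $Z\in\cV_0\otimes B$, each coordinate of
$Z$ has norm at most $C'\max_{k\le k_0}\|(O_k\otimes\id)Z\|$.

Let $\psi_t$ be $\varphi_t$ multiplied by the function
$u\mapsto(u^2+(t+\frac12)^2)^{-1}$. Expand
$R_n^{t,u}(S^\alpha)=\sum_lf_{t,l}(u)\,x_{t,l}\otimes y_{t,l}$ with smooth scalar
functions $f_{t,l}$, and set
\[
Z_n^\alpha=\sum_{t,l}(f_{t,l}\psi_t)\otimes x_{t,l}\otimes y_{t,l}
\in\cV_0\otimes\A_{[1,n]}.
\]
Identify $\A_{[1,k]}\otimes\A_{[1,n]}$ with $\A_{[1,k+n]}$. By \eqref{E:comp} and
\eqref{E:density},
\[
q_{n+k+1}(X)=\sum_{\alpha=1}^3(O_k\otimes\id)(Z_n^\alpha)\,\sigma^\alpha_{n+k+1}.
\]
Hence $\|(O_k\otimes\id)Z_n^\alpha\|\le\|q_{n+k+1}(X)\|$.

Let $f\mapsto cf^{(j)}(\lambda)$, with $c\ne0$, be the term of highest order of
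$\psi_s$ at $\lambda$. By the Leibniz rule, the coefficient of
$f\mapsto f^{(j)}(\lambda)$ in the spin-$s$ summand of $Z_n^\alpha$ is
$cR_n^{s,\lambda}(S^\alpha)$. This gives the required estimate for each
$\|R_n^{s,\lambda}(S^\alpha)\|$. Lemma~\ref{L:basic} extends it to
$\|R_n^{s,\lambda}\|$.
\end{proof}

\subsection{The classification}

\begin{theo}\label{T:main}
\begin{enumerate}
\item[(i)] For $\lambda\in\bR$ and $r\ge2$, we have
$\|q_r^{1/2}(\lambda)\|\le12\,\theta(\lambda)^{r-2}$. Moreover,
$\limsup_r\|q_r^{1/2}(\lambda)\|^{1/r}=\theta(\lambda)$.
\item[(ii)] For a charge $X$ as in \eqref{E:X}, the following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi_s=0$ for all $s\ge1$;
\item[(b)] $\|q_r(X)\|$ decays exponentially;
\item[(c)] $X$ is represented by an absolutely summable interaction;
\item[(d)] $\|q_r(X)\|\to0$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{proof}
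(i) For real $\lambda$ we have $\|\Delta_1\|_{\mathrm{cb}}\le2$, and
$\|S^\alpha\|=\frac12$. By \eqref{E:comp} and Theorem~\ref{T:upper},
$\|\Delta_{r-1}(S^\alpha)\|\le4\,\theta(\lambda)^{r-2}$. The upper bound follows
from \eqref{E:density}. For even $n$, Theorem~\ref{T:inv}(ii) and
Proposition~\ref{P:recover} give
\[
\tfrac14\theta(\lambda)^n\le C\max_{1\le k\le k_0}\|q_{n+k+1}^{1/2}(\lambda)\|.
\]
This determines the limit superior.

(ii) Assume (a). Formula \eqref{E:density} extends $q_r^{1/2}$ holomorphically to
the strip $|\im\lambda|<\frac12$. By \eqref{E:comp} and Theorem~\ref{T:upper},
these functions decay exponentially in $r$, uniformly on compact subsets of the
strip. Cauchy's estimates give the same for each derivative, so (b) holds.

Lemma~\ref{L:int} gives (b)$\Rightarrow$(c)$\Rightarrow$(d). If (d) holds and
$(s,\lambda)$ occurs in $X$, then $\|R_n^{s,\lambda}\|\to0$ by
Proposition~\ref{P:recover}. Theorem~\ref{T:inv}(i) forces $s=\frac12$, which is
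(a).
\end{proof}

\begin{rmk}
If $X$ has real coefficients and satisfies these conditions, then the interaction
of Lemma~\ref{L:int} is self-adjoint and has bounded surface energy. It therefore
generates a strongly continuous dynamics on $\A$ with a unique KMS state at every
temperature \cite[Section 6.2]{BR97}. So the generalized Gibbs ensembles built
from finitely many of the $X_{1/2}(\lambda)$ are Gibbs states in the usual sense.
\end{rmk}

\section{Locality in Gibbs states}\label{S:Gibbs}

We now show that the failure of decay for $s\ge1$ is not seen at positive
temperature. Let $\omega$ be the unique KMS state of a translation-invariant
finite-range interaction on $\A$ at inverse temperature $0\le\beta<\infty$. Let
$(\varrho,\Omega)$ be its GNS representation and cyclic vector. We use three known
properties.
\begin{enumerate}
\item[(G1)] The state $\omega$ is shift invariant, and $\Omega$ spans the fixed
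space of the unitary $V$ implementing the shift \cite{Ara69}.
\item[(G2)] The vector $\Omega$ is cyclic for $\varrho(\A)'$
\cite[Corollary 5.3.9]{BR97}.
\item[(G3)] There is $C_\omega\ge1$ such that, for all sufficiently large $\ell$
and all $m$,
\[
\omega|_{\A_{[1,m\ell]}}\le
C_\omega^{\,m}\big(\omega|_{\A_{[1,\ell]}}\big)^{\otimes m}.
\]
This is the upper factorization property of \cite[Section 4]{HMO07}, which is
based on the estimates of \cite{Ara69}.
\end{enumerate}

The first step is to show that replacing one randomly placed block by the
maximally mixed state hardly changes $\omega$.

\begin{lem}\label{L:erase}
For each $k\ge1$, the states
$\omega_{k,m}=\frac1m\sum_{j=0}^{m-1}\omega\circ E_{[j+1,j+k]}$ converge in norm
to $\omega$ as $m\to\infty$.
\end{lem}

\begin{proof}
The state $\omega\circ E_{[1,k]}$ is the average of the vector states of
$\varrho(\sigma)\Omega$, where $\sigma$ runs over the Pauli strings on $[1,k]$. By
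(G2), each of these vectors is a limit of unit vectors $y\Omega$ with
$y\in\varrho(\A)'$. The vector state of $y\Omega$ is
$x\mapsto\langle y^*y\Omega,\varrho(x)\Omega\rangle$. Given $\delta>0$, there is
therefore a state $\psi(x)=\langle\zeta,\varrho(x)\Omega\rangle$ within $\delta$
of $\omega\circ E_{[1,k]}$.

By shift invariance, $\omega_{k,m}$ is within $\delta$ of
\[
\frac1m\sum_{j=0}^{m-1}\psi\circ\gamma^{-j}
=\Big\langle\frac1m\sum_{j=0}^{m-1}V^j\zeta,\ \varrho(\cdot)\Omega\Big\rangle.
\]
Since $\langle\zeta,\Omega\rangle=1$, the mean ergodic theorem and (G1) show that
the averaged vector tends to $\Omega$. Hence
$\limsup_m\|\omega_{k,m}-\omega\|\le\delta$.
\end{proof}

\begin{theo}\label{T:Gibbs}
For every $s$ and every $\lambda\in\bR$, there are $C,c>0$ such that
\[
\omega\big(q_r^s(\lambda)^2\big)\le Ce^{-cr}\qquad(r\ge2).
\]
\end{theo}

\begin{proof}
Choose an orthonormal basis $x_1,\dots,x_N$ of $\M_s^0$. For an interval $I$,
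define $W_I\in M_N(\A_I)$ by $R_I(x_l)=\sum_hx_h\otimes W_I^{hl}$, and put
$W_n=W_{[1,n]}$. Since $\|R_I\|\le2$, the entries of $W_I$ are bounded by a
constant $C_0$ independent of $I$. By \eqref{E:comp}, $W_{I\cup I'}=W_IW_{I'}$
when $I'$ immediately follows $I$. For a state $\phi$, write
\[
\|W\|_\phi^2=\sum_{h,l}\phi\big((W^{hl})^*W^{hl}\big).
\]
If $\phi$ and $\phi'$ are states on $\A_I$ and $\A_{I'}$, then the triangle and
Cauchy--Schwarz inequalities give
\begin{equation}\label{E:submult}
\|W_IW_{I'}\|_{\phi\otimes\phi'}\le\|W_I\|_\phi\,\|W_{I'}\|_{\phi'}.
\end{equation}

\emph{Step 1: $\|W_n\|_{\tr}\to0$.} Apply Lemma~\ref{L:obs} with the functional of
evaluation at $\lambda$. It gives $k$ such that $(\Delta_1,\dots,\Delta_k)$ is
injective on $\M_s^0$. The summands in \eqref{E:tele} are orthogonal, so
$E_a\pi_k$ is injective on $\M_s^0$. Since
\[
\|R_k(x)\|_2^2+\|E_a\pi_k(x)\|_2^2=\|x\|_2^2
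\]
and $R_k(1)=0$, the map $R_k$ is a strict contraction on $\M_s$ for
$\|\cdot\|_2$. Tensoring with an identity map does not change the norm of a map
between Hilbert spaces. So \eqref{E:comp} proves the claim.

\emph{Step 2: $\|W_n\|_\omega\to0$.} Let $I\subseteq[1,n]$ be an interval of
length $k$. Each entry of $W_n$ is a sum of $N^2$ terms $yW_I^{hl}$ with
$\|y\|\le\max(1,C_0)^2$. The state $\omega\circ E_I$ restricts to the trace on
$\A_I$. Hence
\[
\|W_n\|_{\omega\circ E_I}\le C_1\|W_k\|_{\tr},
\]
where $C_1$ does not depend on $n$ or $I$. Averaging over $I$, we obtain for
$n\ge m+k$ that
\[
\|W_n\|_\omega^2\le C_1^2\|W_k\|_{\tr}^2+N^2C_0^2\,\|\omega-\omega_{k,m}\|.
\]
Let $n$, then $m$, and then $k$ tend to infinity. Lemma~\ref{L:erase} and Step 1
give the claim.

\emph{Step 3: exponential decay.} By Step 2, we can choose $\ell$ so that (G3)
applies and $C_\omega\|W_\ell\|_\omega^2\le\frac14$. Then (G3) and
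\eqref{E:submult} give $\|W_{m\ell}\|_\omega\le2^{-m}$ for all $m\ge1$.

For large $r$, write $r-1=k+m\ell$ with $1\le k\le\ell$. By \eqref{E:comp} and
\eqref{E:density}, $q_r^s(\lambda)$ is a sum of $N^2$ terms
$yW_{[k+1,r-1]}^{hl}$, with $\|y\|$ bounded independently of $r$. Since $\omega$
is shift invariant, $\omega(q_r^s(\lambda)^2)^{1/2}\le C_2\,2^{-m}$.
\end{proof}

\begin{rmk}
Our results concern the isotropic chain, and Theorem~\ref{T:main} concerns finite
linear combinations. We have not treated the anisotropic chain, integrals over
$\lambda$, or infinite sums over $s$. For the last two, the finite-dimensional
argument of Proposition~\ref{P:recover} does not apply.
\end{rmk}

\end{document}
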